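\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand\E{\mathbb{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cW{\mathcal{W}}
\newcommand\bK{\mathbf{K}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bh{\mathbf{h}}
\newcommand\T{{\mathsf{T}}}
\newcommand\op{{\mathrm{op}}}
\newcommand\SV{\#\mathrm{SV}}
\newcommand\err{\mathrm{err}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\lo[1]{{\setminus #1}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\sign{sign}

\title{On support vectors and learning curves\\ of kernel machines in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of support vectors and the test error of the hard-margin support vector machine (SVM) with an inner-product kernel, when the sample size $n$ is an arbitrary power of the dimension $d$.
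For labels that are noisy but otherwise arbitrary, and at integer powers for all labels that low-degree polynomials are far from separating, one deterministic convex program describes the SVM.
For noiseless labels given by a halfspace, the behavior is different: there are about $d^{1/3}n^{2/3}$ support vectors, and the test error descends a staircase with corners at $n=d^{5/2},d^{4},d^{11/2},\dotsc$.
As consequences, we (1) obtain nearly matching conditions for almost every example to be a support vector, and (2) show that the plateau formula of Dietrich, Opper and Sompolinsky (1999) is correct for the first two plateaus of the learning curve and incorrect for every later one.
\end{abstract}

\section{Introduction}

Given a kernel $K$ and examples $(x_1,y_1),\dotsc,(x_n,y_n)$ with labels in $\{-1,+1\}$, the hard-margin SVM is
\begin{equation}\label{eq:svm}
\hat f:=\arg\min\{\|f\|_K : y_if(x_i)\ge1\text{ for all }i\},
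\end{equation}
where $\|\cdot\|_K$ is the norm of the reproducing kernel Hilbert space.
The solution is a combination of the functions $K(x_i,\cdot)$, and the examples with non-zero coefficients are its support vectors.
Their number is the cost of evaluating $\hat f$, and their expected fraction bounds the expected test error~\cite{vapnik}.

In high dimensions this fraction can be one.
Muthukumar et al.~\cite{mnsbhs} and Hsu, Muthukumar and Xu~\cite{hmx} showed that with sufficiently many independent features every example is a support vector, so that the SVM equals the least norm interpolant of the labels.
This identity lets one analyze the SVM with the tools of least squares.
It gives no information once it fails, and the features of a non-linear kernel are far from independent.
Kernel \emph{regression} in high dimensions is now understood at every polynomial sample size~\cite{gmmm,xiao}.
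For the kernel SVM, the corresponding picture has rested on a non-rigorous replica calculation~\cite{dos}.

In this paper we analyze \eqref{eq:svm} directly, for inner-product kernels and $n$ polynomial in $d$.
Theorem~\ref{thm:main} treats labels that low-degree polynomials cannot separate, with no parametric model for them.
It shows that the SVM's prediction at a new point is a deterministic polynomial plus independent Gaussian noise, and it identifies both, along with the fraction of support vectors.
Theorem~\ref{thm:half} treats the basic separable case, a halfspace.
There the SVM is governed by a vanishing fraction of the data, and its transitions occur at different sample sizes from those of kernel regression.

\subsection*{Related work}

For independent features, Ardeshir, Sanford and Hsu~\cite{ash} proved a converse to~\cite{hmx} and located the isotropic Gaussian threshold at $d=2n\log n$.
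Kaushik et al.~\cite{kaushik} gave sufficient conditions for every example to be a support vector with structured features.
Exact asymptotics of max-margin classifiers are known for Gaussian features~\cite{mrsy}, and for independent or random features with $n\asymp d$~\cite{mrss}.

The closest work is that of Dietrich, Opper and Sompolinsky~\cite{dos}.
They predicted the learning curve at $n\asymp d^\ell$ for a random polynomial teacher by treating the features as Gaussian.
For a linear teacher and $n=\alpha d$ with large $\alpha$, they predicted an error of order $\alpha^{-2/3}$ and about $\alpha^{2/3}d$ support vectors, located in a thin layer around the decision boundary.
Paccolat, Spigler and Wyart~\cite{psw} used a similar scaling heuristic in fixed dimension.
We are not aware of an earlier prediction of the staircase in Theorem~\ref{thm:half}.

Wen et al.~\cite{wen} showed that Gaussian surrogates can fail for ridge-penalized random feature models with $n\asymp d^2$.
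They proved a conditional replacement at that scale and announced extensions to other scales.
Yaakoubi et al.~\cite{yaakoubi} proposed the ``mean plus Gaussian'' form of the prediction for smooth, strongly convex problems with concentrated features, under a Gaussianity assumption on the minimizer; see also~\cite{zhang}.
The problem \eqref{eq:svm} has hard constraints, and its growing number of low-degree directions are effectively unpenalized.

We borrow several ideas.
The high-degree part of the kernel acts as a ridge~\cite{dos,gmmm}, which turns the hard margin into a squared hinge loss~\cite{dos,shamir}.
Our convex program has the shape of Gardner's formula~\cite{gardner} and of the auxiliary problem in~\cite{mrsy}.
The leave-one-out linearization in Lemma~\ref{lem:smooth} follows El Karoui~\cite{elkaroui}.

\section{Setting}

\subsection{SVM optimization problem}

Let $\bK=(K(x_i,x_j))_{i,j}$ be the Gram matrix.
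In our model it is non-singular with probability tending to one (Lemma~\ref{lem:gram}), and we work on that event.
Then $\hat f=\sum_i\beta_iK(x_i,\cdot)$ with $\beta_i=y_i\alpha_i$, for a unique $\alpha\ge0$ satisfying $\alpha_i(y_i\hat f(x_i)-1)=0$.
We write $\SV$ for the number of $i$ with $\alpha_i>0$.
We write $\err$ for the probability, given the training data, that $y\hat f(x)\le0$ on a new example.

\subsection{Data model}

The examples are iid copies of $(x,y)$, and $d\to\infty$ with $d^c\le n\le d^C$.

\paragraph{Feature model.}
The input $x$ is uniform on the sphere $S^{d-1}$ or on the cube $\{\pm d^{-1/2}\}^d$.
The kernel is $K(x,x')=h(\ip x{x'})$ for a fixed function $h(t)=\sum_{j\ge0}h_jt^j$ with all $h_j>0$ and $h(1)<\infty$.
The Gaussian and Laplace kernels are of this form.

\paragraph{Label model.}
The regression function $\eta(x)=\E[y\mid x]$ may depend on $d$ in any way.
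Let $\cP_j$ be the space of polynomials of degree at most $j$.
In Theorem~\ref{thm:main}, $\ell\ge1$ is an integer with $d^{\ell-1}\ll n\le Cd^\ell$, and one of the following holds.
\begin{enumerate}
\item[(A)] \emph{Noisy labels:} $|\eta(x)|\le1-c$ for all $x$.
\item[(B)] \emph{Non-separable labels:} $n\ge cd^\ell$, and $\E(yp(x))_-\ge c\|p\|$ for all $p\in\cP_{\ell-1}$.
\end{enumerate}

\paragraph{Remarks.}
Every polynomially bounded sequence $n(d)$ has a subsequence with such an $\ell$, so (A) covers all polynomial sample sizes.
Condition (B) allows deterministic labels.
The proof of Theorem~\ref{thm:main} needs positivity only of $h_1,\dotsc,h_\ell$, of $\sum_{j>\ell}h_j$, and, when $\ell=1$, of $h_0$.

\subsection{Additional notation}

For functions and random variables, $\|\cdot\|$ is the $L^2$ norm; for vectors, it is the Euclidean norm.
We put $a_\pm=\max\{\pm a,0\}$.
Let $\psi_j(x)\in\mathbb R^{N_j}$ list an orthonormal basis of the degree-$j$ spherical harmonics, or of the degree-$j$ parities on the cube.
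Then $N_j\sim d^j/j!$ and $\|\psi_j(x)\|^2=N_j$.
Let $P_j$ be the projection onto their span, and $P_{<\ell}=\sum_{j<\ell}P_j$.
Let $Q_j(x,x')=\ip{\psi_j(x)}{\psi_j(x')}/N_j$, with Gram matrix $\bQ_j$.
The variable $G$ is standard normal and independent of everything else.
Constants $c,C>0$ do not depend on $d$ or $n$.
A \emph{test function} is a measurable $\varphi(x,y,t)$, possibly depending on $d$, that is bounded by $C$ and $C$-Lipschitz in $t$.

\section{Main results}

Proofs are in Section~\ref{sec:proofs}, except for that of Corollary~\ref{cor:dos}, which is in Appendix~\ref{app:teacher}.

\subsection{Non-separable labels}

Let $\delta:=n/N_\ell$ and $\rho:=\sum_{j>\ell}h_j$.
For $f\in\cP_\ell$ and $\sigma\ge0$, define the convex function
\begin{equation}\label{eq:J}
J(f,\sigma):=\frac1\rho\Big(\big\|(1-yf(x)-\sigma G)_+\big\|-\frac{\sigma}{\sqrt\delta}\Big)_+^2+\frac{\|P_\ell f\|^2+\sigma^2}{\delta h_\ell}.
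\end{equation}

\begin{theorem}\label{thm:main}
Assume $d^{\ell-1}\ll n\le Cd^\ell$ and either (A) or (B).
Then $J$ has a unique minimizer $(\bar f,\bar\sigma)$, with $\|\bar f\|\le C$ and $\bar\sigma\asymp\sqrt\delta$.
Let $t:=y\bar f(x)+\bar\sigma G$.
\begin{enumerate}
\item $\|\hat f\|_K^2/n=J(\bar f,\bar\sigma)+o_P(1)$.
\item For every test function, $\E_{x,y}\,\varphi(x,y,y\hat f(x))=\E\,\varphi(x,y,t)+o_P(1)$.
\item For every fixed $\theta>0$, $\Pr(t<1-\theta)-o_P(1)\le\SV/n\le\Pr(t<1+\theta)+o_P(1)$.
\end{enumerate}
In particular, if $n\asymp d^\ell$, then $t$ has a bounded density, and
\[
\err=\Pr(t<0)+o_P(1),\qquad \SV/n=\Pr(t<1)+o_P(1).
\]
\end{theorem}

The expectation in \eqref{eq:J} is under the true distribution of $(x,y)$, and $\bar f(x)$ need not be close to Gaussian.
Symmetries of that distribution pass to $\bar f$ by uniqueness.
For example, if $\eta$ depends only on the first coordinate of $x\in S^{d-1}$, then \eqref{eq:J} is a problem in $\ell+2$ real variables.

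The theorem yields a kernel counterpart of the proliferation results of~\cite{hmx}.

\begin{corollary}\label{cor:svp}
Assume $d^{\ell-1}\ll n\le Cd^\ell$ and (A).
\begin{enumerate}
\item If $\delta\to0$, then $\|\hat f-p^*\|=o_P(1)$, where $p^*$ minimizes $\E(1-yp(x))_+^2$ over $\cP_{\ell-1}$.
\item If $\delta\to0$ and $\Pr(|P_{<\ell}\eta|>1-\theta)\to0$ for some $\theta>0$, then $\SV/n\to1$ in probability.
\item If $\SV/n\to1$ in probability, then $\delta\to0$ and $\Pr(|P_{<\ell}\eta|>1+\theta)\to0$ for every $\theta>0$.
\end{enumerate}
\end{corollary}

So the fraction of support vectors is not monotone in $n$.
With random labels it tends to one between consecutive integer powers of $d$, and it stays below one at each of them.
Nor can it be read off from effective dimensions.
Take $\eta=\frac12\sign\ip{e_1}{x}$ and $d\ll n\ll d^2$.
On the cube $P_{<2}\eta=\eta$, and almost every example is a support vector.
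On the sphere, where the spectrum is asymptotically the same, $P_{<2}\eta$ is asymptotically a non-degenerate Gaussian and proliferation fails.

\subsection{Halfspace labels}

\begin{theorem}\label{thm:half}
Let $x$ be uniform on $S^{d-1}$, let $y=\sign\ip{e_1}{x}$, and let $n=d^{r+o(1)}$ for a fixed real $r>1$.
Put $k:=d^{1/3}n^{2/3}$.
Then
\[
\SV=d^{o_P(1)}\,k
\qquad\text{and}\qquad
\err=d^{o_P(1)}\max_{j\ge1}\frac{d^{(j+1)/2}}{d^j+k}.
\]
If moreover $(2r+1)/3$ is not an integer, then
\[
\SV=(1+o_P(1))\Big(\frac{12\,d\,n^2}{\pi h_1}\sum_{j>(2r+1)/3}h_j\Big)^{1/3}.
\]
\end{theorem}

Up to factors $d^{o(1)}$, the learning curve begins as follows.
\[
\begin{array}{c|ccccc}
r&(1,\frac74]&[\frac74,\frac52]&[\frac52,\frac{13}4]&[\frac{13}4,4]&\cdots\\[2pt]\hline
\rule{0pt}{12pt}\err&(d/n)^{2/3}&d^{-1/2}&d^{1/2}(d/n)^{2/3}&d^{-1}&\cdots
\end{array}
\]
The exponent $2/3$ of~\cite{dos} thus holds until $n=d^{7/4}$, after which more data does not improve the exponent until $n=d^{5/2}$.
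A new descent starts whenever the number of \emph{support vectors}, rather than the number of examples, reaches an integer power of $d$.

\subsection{A deterministic identity}

Both theorems start from the following form of the optimality conditions.

\begin{lemma}\label{lem:kkt}
Suppose $\bK=\mathbf M+\rho I+\mathbf E$ is non-singular and $\rho>0$.
Let $e_i:=y_i(\mathbf E\beta)_i$.
Then $\|\hat f\|_K^2=\beta^\T\bK\beta=\sum_i\alpha_i$, and
\[
\rho\alpha_i=\big(1-y_i(\mathbf M\beta)_i-e_i\big)_+\quad\text{for all }i.
\]
\end{lemma}

\subsection{Implications for generalization}

By Theorem~\ref{thm:half}, the classical bound $\SV/n$ has the right exponent for a halfspace exactly at the corners $r=1+3j/2$.
Elsewhere it loses a factor of at most $d^{1/4+o(1)}$.
At the corners the error is $(d/n)^{1/3}d^{o_P(1)}$.
The linear SVM has at most $d$ support vectors and so attains $d/n$; the gap is the price of the non-linear kernel.

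We turn to the random teacher of~\cite{dos}.
Let $T_j(x)=\ip{g_j}{\psi_j(x)}/\sqrt{N_j}$ with independent standard Gaussian vectors $g_j$, and let
\[
y=\sign\sum_{j=1}^m\sqrt{B_j}\,T_j(x),\qquad B_j>0,\qquad \sum_{j=1}^mB_j=1.
\]
Equation (7) of~\cite{dos} predicts that, for $\ell<m$, the learning curve at scale $d^\ell$ ends in a plateau of height
\[
\mathcal E_\ell^{\mathrm{rep}}:=\frac1\pi\arccos\sqrt{B_1+\dots+B_\ell}.
\]
(That paper takes $B_j\propto h_j$ and uses random signs for the $g_j$; the formula involves only their variances.)

\begin{corollary}\label{cor:dos}
Let $\ell<m$ and $n/N_\ell\to\delta\in(0,\infty)$.
Then $\err$ converges in probability to a constant $\mathcal E_\ell(\delta)$, given by a finite-dimensional convex program, and $\mathcal E_\ell(\infty):=\lim_{\delta\to\infty}\mathcal E_\ell(\delta)$ exists.
We have $\mathcal E_\ell(\infty)=\mathcal E_\ell^{\mathrm{rep}}$ for $\ell\le2$, and $\mathcal E_\ell(\infty)>\mathcal E_\ell^{\mathrm{rep}}$ for every $\ell\ge3$.
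\end{corollary}

The reason is that $T_1^3$ is a cubic polynomial.
From degree three on, the SVM can use it to lower the squared hinge loss, and doing so moves the decision boundary away from the best one.

Two limitations should be noted.
Theorem~\ref{thm:main} counts support vectors up to $o(n)$, so it does not decide when all $n$ examples are support vectors.
Among separable labels we treat only halfspaces, and there we determine the error only up to $d^{o(1)}$.

\section{Proofs}\label{sec:proofs}

We use the standard facts collected in Appendix~\ref{app:prob}.
In particular, for a large constant $D$, Lemma~\ref{lem:gram} gives $K=\sum_{j\le D}\xi_jQ_j+h_{>D}$, where $\xi_j\to h_j$ and $h_{>D}(t)=\sum_{j>D}h_jt^j$.

\subsection{Proof of Lemma~\ref{lem:kkt}}

We have $y_i\hat f(x_i)=y_i(\mathbf M\beta)_i+\rho\alpha_i+e_i$.
This equals $1$ if $\alpha_i>0$ and is at least $1$ if $\alpha_i=0$, which gives the formula for $\alpha_i$.
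Summing $\alpha_iy_i\hat f(x_i)=\alpha_i$ over $i$ gives the norm. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Scaling $h$ leaves $\hat f$ unchanged and scales $\|\hat f\|_K^2$ and $J$ alike, so we assume $h_\ell=1$.
Let $N=N_\ell\ge cn$ and $z=y\psi_\ell(x)/\sqrt N$, and let $z_i$ be its value at example $i$.
Then $\|z\|=1$ pointwise and $\E zz^\T=I/N$.
By Lemmas~\ref{lem:poly} and~\ref{lem:quad}, for deterministic $v$ and symmetric $M$,
\begin{equation}\label{eq:z}
\E\ip vz^4\le C\|v\|^4/N^2,\qquad \Var(z^\T Mz)\le C\|M\|_\op^2/d.
\end{equation}
Write $f=p+\ip w{\psi_\ell}/\sqrt N$ with $p\in\cP_{\ell-1}$, and write $\sigma=\sqrt\delta s$.
For a loss $L$, define
\begin{align*}
F_L(p,w)&:=\sum_{i=1}^nL\big(y_ip(x_i)+\ip w{z_i}\big)+\tfrac12\|w\|^2,\\
J_L(p,w,s)&:=\inf_{\|U\|\le s}\E L\big(yp(x)+\ip wz+\sqrt\delta sG+U\big)+\frac{\|w\|^2}{2n}+\frac{s^2}2,
\end{align*}
where $U$ ranges over functions of $(x,y,G)$.
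We write $F_0$ and $J_0$ when the loss is $L_0(u):=(1-u)_+^2/(2\rho)$.
Let $R:=\|(1-yp(x)-\ip wz-\sqrt\delta sG)_+\|$.
For $L_0$ the infimum equals $(R-s)_+^2/(2\rho)$: the triangle inequality gives the lower bound, and a multiple of the function inside the norm attains it.
Thus $J_0=J/2$.

The first lemma shows that the minimizer of $J_0$ is stable.

\begin{lemma}\label{lem:stable}
$J_0$ has a unique minimizer $(\bar p,\bar w,\bar s)$, with value $J_0^*\le1/(2\rho)$.
It satisfies $\|\bar p\|\le C$, $\|\bar w\|^2\le Cn$ and $c\le\bar s\le C$.
If $J_0(p,w,s)\le J_0^*+\theta$ with $\theta\le c$, then
\[
\|w-\bar w\|^2/n+(s-\bar s)^2\le2\theta,\qquad\|p-\bar p\|\le C\theta^{1/4}.
\]
\end{lemma}

\begin{proof}
Both label conditions give $\E(yp)_-\ge c\|p\|$; for (A) this uses Lemma~\ref{lem:poly}.
Hence
\[
\max\{1-\|p\|,\,c\|p\|\}\le\|(1-yp)_+\|\le R+\sqrt\delta\,(\|w\|/\sqrt n+s)\le C\sqrt{J_0}.
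\]
So $J_0\ge c$ everywhere, and a minimizer exists.
The upper bounds follow from $J_0(0,0,0)=1/(2\rho)$.

At a minimizer, let $A=(R-\bar s)_+/\rho$.
If $A=0$, then the first term of $J_0$ has zero gradient, which forces $\bar w=0$, $\bar s=0$ and $J_0^*=0$.
So $A>0$.
Stationarity and Gaussian integration by parts give
\[
\frac{\bar w}n=\frac AR\,\E[(1-t)_+z],\qquad \bar s\Big(1+\delta\frac AR\Pr(t<1)\Big)=A .
\]
Since $A/R\le1/\rho$, we get $\bar s\asymp A$ and $\|\bar w\|^2/n\le\delta A^2$.
Then $c\le J_0^*\le CA^2$, so $A\ge c$ and $\bar s\ge c$.

The bound on $(w,s)$ holds because $J_0$ is a convex function plus $\|w\|^2/(2n)+s^2/2$.
That bound implies $J_0(p,\bar w,\bar s)\le J_0^*+C\sqrt\theta$.
Now fix $(\bar w,\bar s)$ and let $q=p-\bar p$.
As a function of $R^2$, $(R-\bar s)_+^2$ is convex, with slope $1-\bar s/R\ge c$ at the minimizer.
In particular $\bar p$ is a stationary point of $R^2$.
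Using $a_+^2-b_+^2-2b_+(a-b)\ge(a_+-b_+)^2$, we obtain
\[
J_0(p,\bar w,\bar s)-J_0^*\ge c\,\E\big((1-t-yq)_+-(1-t)_+\big)^2\ge c\,\E\big[\min\{q^2,1\}\mathbf 1\{t\le0\}\big].
\]
Under (A), $\Pr(t\le0\mid x)\ge c$ for all $x$.
Under (B) we have $\bar\sigma\ge c$, so the same holds on $\{|\bar f|\le C_1\}$ for any constant $C_1$.
By Lemma~\ref{lem:poly}, $\Pr(|q|\ge\|q\|/2,\ |\bar f|\le C_1)\ge c$ if $C_1$ is large.
So the right side is at least $c\min\{\|q\|^2,1\}$.
This proves the last bound, and $\theta=0$ gives uniqueness.
\end{proof}

The next lemma analyzes a smooth loss when the low-degree part is held fixed.

\begin{lemma}\label{lem:smooth}
Fix a convex, non-increasing $L\ge0$ whose first four derivatives are bounded.
Let $p\in\cP_{\ell-1}$ be deterministic with $\|p\|\le C$, and put $b=yp(x)$.
Let $w^\star$ minimize $F_L(p,\cdot)$, with value $V$, and let $w_\lo i$ be the minimizer when example $i$ is omitted.
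Define
\[
w^\circ=\E w^\star,\quad s^2=\E\|w^\star-w^\circ\|^2/n,\quad
t_i=b_i+\ip{w_\lo i}{z_i},\quad t^\circ=b+\ip{w^\circ}z+\sqrt\delta sG .
\]
\begin{enumerate}
\item $\E V/n=J_L(p,w^\circ,s)+o(1)=\min J_L(p,\cdot,\cdot)+o(1)$, and $\Var V=O(n)$.
\item For every test function, both $\E_{x,y}\varphi(x,y,b+\ip{w^\star}z)$ and $\frac1n\sum_i\varphi(x_i,y_i,t_i)$ are equal to $\E\varphi(x,y,t^\circ)+o_P(1)$.
\item With $u_i=b_i+\ip{w^\star}{z_i}$, we have $t_i\le u_i\le t_i-L'(u_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $L$.
Put $a_i=-L'(u_i)\in[0,C]$, so that $w^\star=\sum_ia_iz_i$, and put $\Delta_i=w^\star-w_\lo i$.
The objective without example $i$ is $1$-strongly convex, and its gradients at $w^\star$ and $w_\lo i$ are $a_iz_i$ and $0$.
Hence $\|\Delta_i\|^2\le a_i\ip{z_i}{\Delta_i}$.
This gives $\|\Delta_i\|\le a_i$ and item 3.

Comparison with $w=0$ shows that $\|w^\star\|^2$ and $\|w_\lo i\|^2$ are at most $2\sum_jL(b_j)$.
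So $\E\|w^\star\|^4,\E\|w_\lo i\|^4\le Cn^2$, and $\E t_i^4\le C$ by \eqref{eq:z}.
Omitting example $i$ lowers $V$ by an amount in $[0,L(t_i)]$, so $\Var V\le Cn$ by the Efron--Stein inequality.
Let $\Gamma=1+\|\sum_jz_jz_j^\T\|_\op$, and let $\Gamma_i\le\Gamma$ omit $j=i$.
By Lemma~\ref{lem:gram}, $\E\Gamma^q\le C_q\log^qd$ for every $q$.

\emph{Step 1: linearization.}
Let $H\succeq I$ be the Hessian at $w^\star$, and let $H_i\succeq I$ be the Hessian of the reduced objective at $w_\lo i$.
Put $\kappa_i=z_i^\T H_i^{-1}z_i\le1$.
For $\kappa\in[0,1]$, let $\mathsf a_\kappa(t)$ be the solution of $a=-L'(t+\kappa a)$.
It is bounded and Lipschitz in $(\kappa,t)$, and $\mathsf a_\kappa'=-L''/(1+\kappa L'')$.
Consider the candidate
\[
\tilde w=w_\lo i+\mathsf a_{\kappa_i}(t_i)H_i^{-1}z_i .
\]
By Taylor's theorem, the gradient of the full objective at $\tilde w$ is $\sum_{j\ne i}r_jz_j$, where $|r_j|\le C\chi_j^2$ and $\chi_j=z_j^\T H_i^{-1}z_i$.
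So $\|w^\star-\tilde w\|^2\le C\Gamma_i\sum_{j\ne i}\chi_j^4$.
Let $\E_i$ average over example $i$ only.
By \eqref{eq:z}, $\E_i\chi_j^4\le C/n^2$, so $\E_i\|w^\star-\tilde w\|^2\le C\Gamma_i/n$.
Therefore, for any $v$ that depends only on the other examples,
\begin{equation}\label{eq:infl}
\E_i\ip v{\Delta_i}^2\le C\Gamma_i\|v\|^2/n .
\end{equation}
The same bounds show that
\begin{equation}\label{eq:lin}
u_i=t_i+\kappa_i\mathsf a_{\kappa_i}(t_i)+o_P(1),\qquad\max_{j\ne i}|\ip{z_j}{\Delta_i}|=O_P(n^{-1/4}).
\end{equation}

\emph{Step 2: concentration.}
Suppose $\|\nabla\Theta(0)\|\le C/\sqrt n$ and $\|\nabla^2\Theta\|_\op\le C/n$.
Then $\Theta(w^\star)-\Theta(w_\lo i)=\ip{\nabla\Theta(w_\lo i)}{\Delta_i}+O(1/n)$.
So \eqref{eq:infl} and Efron--Stein give
\begin{equation}\label{eq:theta}
\Var\Theta(w^\star)\le C(\log d)/n .
\end{equation}

Next we treat $\tr H^{-1}$.
Write $H=H_i+Y+L''(u_i)z_iz_i^\T$, where $Y=\sum_{j\ne i}\theta_jz_jz_j^\T$ and $\theta_j=L''(u_j)-L''(b_j+\ip{w_\lo i}{z_j})$.
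The rank-one term changes the trace of the inverse by at most $1$.
We have $\|Y\|_F^2\le\Gamma^2\sum_j\theta_j^2\le C\Gamma^3$.
Since $H_i+Y\succeq I$, the resolvent identity gives
\[
\tr(H_i+Y)^{-1}=\tr H_i^{-1}-\sum_{j\ne i}\theta_j\,z_j^\T H_i^{-2}z_j+O(\Gamma^3).
\]
Expanding $\theta_j$ to first order, the sum is $\ip v{\Delta_i}+O(\Gamma)$, where
\[
v=\sum_{j\ne i}L'''(b_j+\ip{w_\lo i}{z_j})(z_j^\T H_i^{-2}z_j)\,z_j,\qquad\|v\|^2\le Cn\Gamma_i .
\]
By \eqref{eq:infl}, $\E(\tr H^{-1}-\tr H_i^{-1})^2\le C\log^6d$.
Let $\kappa:=\E\tr H^{-1}/N$.
Efron--Stein shows that $\tr H_i^{-1}/N=\kappa+o_P(1)$, and then $\kappa_i=\kappa+o_P(1)$ by \eqref{eq:z}.
Also $\|Y\|_\op\le\Gamma\max_j|\theta_j|=o_P(1)$ by \eqref{eq:lin}.
The Sherman--Morrison formula now yields
\begin{equation}\label{eq:sm}
z_i^\T H^{-1}z_i=\frac{\kappa}{1+\kappa L''(u_i)}+o_P(1).
\end{equation}

\emph{Step 3: Gaussian fluctuations.}
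Let $\cF_i$ be generated by the first $i$ examples.
Put $W=w^\star-w^\circ$, $W_i=\E[W\mid\cF_i]$ and $X_i=W_i-W_{i-1}$.
Then $X_i=\E[\Delta_i\mid\cF_i]-\E[\Delta_i\mid\cF_{i-1}]$, so $\|X_i\|\le C$.
By Jensen's inequality and \eqref{eq:infl}, the matrix $M_i:=\E[X_iX_i^\T\mid\cF_{i-1}]$ satisfies $\|M_i\|_\op\le C\,\E[\Gamma\mid\cF_{i-1}]/n$.
So $M:=\sum_iM_i$ has $\|M\|_\op=O_P(\log d)$.
Moreover,
\[
\|W\|^2-\tr M=\sum_i\big(2\ip{W_{i-1}}{X_i}+\|X_i\|^2-\tr M_i\big)
\]
is a sum of martingale differences.
Its second moment is at most $C\sum_i\E[\|W_{i-1}\|^2\|M_i\|_\op+1]\le Cn\log d$.
With \eqref{eq:theta} for $\Theta(w)=\|w-w^\circ\|^2/n$, this gives $\tr M=ns^2+o_P(n)$.

Take a new example $(x,y)$ and condition on it.
Then $\ip Wz=\sum_i\ip{X_i}z$ is a sum of martingale differences.
By \eqref{eq:z}, its total conditional variance is $z^\T Mz=\delta s^2+o_P(1)$, and $\sum_i\E\ip{X_i}z^4\le C/n$.
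By Markov's inequality, these estimates hold uniformly over $(x,y)$ in a set of probability $1-o(1)$.
The martingale central limit theorem (Lemma~\ref{lem:clt}) applies along any sequence of points in these sets.
Thus the law of $\ip Wz$ given $(x,y)$ is within $o_P(1)$ of $N(0,\delta s^2)$ in the bounded-Lipschitz metric.

Let $\Theta(w)=\E_{x,y}\varphi(x,y,b+\ip wz)$.
We have just shown that $\E\Theta(w^\star)=\E\varphi(x,y,t^\circ)+o(1)$.
After smoothing $\varphi$ in its last argument, \eqref{eq:theta} applies and gives the first half of item 2.
Omitting one or two examples moves the minimizer by $O(1)$, and so moves its prediction at an independent point by $O_P(n^{-1/2})$.
This has two consequences.
First, the law of $t_1$ given $(x_1,y_1)$ is asymptotically that of $t^\circ$ given $(x,y)$.
Second, $\E[\varphi(x_1,y_1,t_1)\varphi(x_2,y_2,t_2)]=\E\Theta(w^\star)^2+o(1)$, which gives the second half of item 2.

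\emph{Step 4: identification.}
Let $\mathsf a=\mathsf a_\kappa(t^\circ)$ and $u=t^\circ+\kappa\mathsf a$, so that $L'(u)=-\mathsf a$.
Put $A=\|\mathsf a\|$ and $\tau=\E[L''(u)/(1+\kappa L''(u))]$.
Gaussian integration by parts gives $\E\,\mathsf aG=-\sqrt\delta s\tau$.
We use the three exact identities
\[
w^\circ=n\E a_1z_1,\qquad s^2=\E[a_1\ip W{z_1}],\qquad N=\tr H^{-1}+\sum_iL''(u_i)z_i^\T H^{-1}z_i .
\]
Insert \eqref{eq:lin}, \eqref{eq:sm} and the conditional law of $t_1$; fourth moments supply uniform integrability.
For the first identity, note that $\|\E[\zeta z]\|\le\|\zeta\|/\sqrt N$ for any scalar random variable $\zeta$.
We obtain
\[
\|w^\circ-n\E\,\mathsf az\|=o(\sqrt n),\qquad s^2(1+\delta\tau)=\kappa A^2+o(1),\qquad\kappa(1+\delta\tau)=1+o(1).
\]
Hence $s=\kappa A+o(1)$ and $A=(1+\delta\tau)s+o(1)$.
In the same way,
\[
\E V/n=\E L(u)+\|w^\circ\|^2/(2n)+s^2/2+o(1).
\]
Taking $U$ proportional to $\mathsf a$ shows that $J_L(p,w^\circ,s)\le\E V/n+o(1)$.

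Conversely, let $(w',s')$ minimize $J_L(p,\cdot,\cdot)$, so that $\|w'\|^2/n+s'^2\le C$.
For any $\|U\|\le s'$, convexity of $L$ gives
\begin{align*}
\E L(b+\ip{w'}z+\sqrt\delta s'G+U)
&\ge\E L(u)-\E\big[\mathsf a\big(\ip{w'-w^\circ}z+\sqrt\delta(s'-s)G+U-\kappa\mathsf a\big)\big]\\
&\ge\E L(u)-\ip{w^\circ}{w'-w^\circ}/n+(\delta\tau s-A)(s'-s)-o(1).
\end{align*}
Here $\delta\tau s-A=-s+o(1)$.
Adding $\|w'\|^2/(2n)+s'^2/2$ shows that $\min J_L(p,\cdot,\cdot)\ge\E V/n-o(1)$.
This proves item 1.
\end{proof}

It remains to pass from the smooth problem with fixed $p$ to the SVM.

\paragraph{Removing the high degrees.}
Let $K'=K-\sum_{j\le\ell}\xi_jQ_j$, with Gram matrix $\bK'$.
By Lemma~\ref{lem:gram}, $\|\bK'-\rho I\|_\op=o_P(1)$.
Split $\hat f=\sum_i\beta_iK(x_i,\cdot)$ along the degrees below $\ell$, the degree $\ell$, and $K'$:
\[
\hat f=\hat p+\ip{\hat w}{\psi_\ell}/\sqrt N+\hat f',\qquad\hat u_i:=y_i\hat p(x_i)+\ip{\hat w}{z_i}.
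\]
Lemma~\ref{lem:kkt} gives
\begin{equation}\label{eq:alpha}
\rho\alpha_i=(1-\hat u_i-e_i)_+,\qquad\|e\|=o_P(1)\|\alpha\| .
\end{equation}
Also $\|\hat f\|_K^2\ge\|\hat w\|^2/\xi_\ell+(\rho-o_P(1))\|\alpha\|^2$.
Conversely, any $(p,w)$ becomes feasible for \eqref{eq:svm} once we add the $K'$-interpolant of its margin violations.
Together these give, simultaneously for all $(p,w)$,
\begin{equation}\label{eq:sandwich}
(1-o_P(1))F_0(\hat p,\hat w)\le\tfrac12\|\hat f\|_K^2\le(1+o_P(1))F_0(p,w)+o(n)\|p\|^2 .
\end{equation}
Taking $(p,w)=0$ shows that $\|\hat f\|_K^2$ and $\|\alpha\|^2$ are $O_P(n)$.
The integral operator of $K'$ has norm $O(d^{-\ell-1})$, so $\|\hat f'\|^2\le Cd^{-\ell-1}\|\hat f\|_K^2=o_P(1)$.

\paragraph{Smoothing the loss.}
For small $\epsilon>0$, define $L_\epsilon$ as follows.
It vanishes on $[1,\infty)$, and $\rho L_\epsilon''$ is a smooth $[0,1]$-valued function that is supported on $[-2/\epsilon,1]$ and equals $1$ on $[-1/\epsilon,1-\epsilon]$.
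Then
\[
0\le-L_\epsilon'(u)\le(1-u)_+/\rho,\qquad0\le L_0(u)-L_\epsilon(u)\le C\epsilon(1+u_-^4).
\]
From here on, $C$ is independent of $\epsilon$.
Write $F_\epsilon$ and $J_\epsilon$ for this loss, and let $v_\epsilon(p)=\min J_\epsilon(p,\cdot,\cdot)$ for $\epsilon\ge0$.
In the definition of $J_L$ we may take $U\ge0$.
Hence $J_0-C\epsilon\le J_\epsilon\le J_0$ whenever $\|p\|$, $\|w\|/\sqrt n$ and $s$ are bounded, and $v_0-C\epsilon\le v_\epsilon\le v_0$ for bounded $p$.

Apply Lemma~\ref{lem:smooth} to $L_\epsilon$ and $\bar p$, and keep its notation.
We have $u_i\ge t_i$, and $\E t_i^4\le C$ uniformly in $\epsilon$ because $L_\epsilon\le L_0$.
So $(F_0-F_\epsilon)(\bar p,w^\star)$ is non-negative with mean at most $C\epsilon n$.
By Markov's inequality and \eqref{eq:sandwich}, with probability at least $1-C\sqrt\epsilon-o(1)$,
\begin{equation}\label{eq:upper}
\max\big\{F_0(\bar p,w^\star),\ F_0(\hat p,\hat w),\ \tfrac12\|\hat f\|_K^2\big\}\le n(J_0^*+3\sqrt\epsilon).
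\end{equation}

\paragraph{Locating the low degrees.}
We claim that, with probability tending to one,
\begin{equation}\label{eq:lower}
F_0(p,w)\ge F_\epsilon(p,w)\ge n(v_0(p)-C\epsilon)\quad\text{whenever }\|p-\bar p\|\le1\text{ and }\|w\|^2\le2n/\rho .
\end{equation}
Fix such a $p$.
Let $V'$ be the minimum of $F_\epsilon(p,\cdot)$ over this ball of $w$'s, and let $V'_\lo i$ omit example $i$.
Lemma~\ref{lem:smooth} holds for every bounded sequence of $p$'s, so $\E V'\ge n(v_\epsilon(p)-o(1))$ uniformly in $p$.
The difference $V'-V'_\lo i$ lies between $0$ and the loss, on example $i$, of the constrained minimizer that omits it.
So $Z_i:=\E[V'-V'_\lo i\mid\cF_i]$ satisfies $Z_i\ge0$ and $\E[Z_i^2\mid\cF_{i-1}]\le C$.
Also $V'-\E V'=\sum_i(Z_i-\E[Z_i\mid\cF_{i-1}])$.
The bound $e^{-a}\le1-a+a^2/2$ for $a\ge0$ and Chernoff's method then give
\[
\Pr(V'\le\E V'-\epsilon n)\le e^{-c\epsilon^2n}.
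\]
Since $\dim\cP_{\ell-1}=o(n)$, the ball of $p$'s has nets of any fixed precision with $e^{o(n)}$ points.
By Lemma~\ref{lem:rad}, with probability tending to one,
\begin{equation}\label{eq:l1}
\frac1n\sum_i|q(x_i)|\le2\|q\|\quad\text{for all }q\in\cP_{\ell-1}.
\end{equation}
On this event $F_\epsilon/n$ and $v_\epsilon$ are both $2\sup|L_\epsilon'|$-Lipschitz in $p$.
A union bound over a fine enough net proves \eqref{eq:lower}.

Suppose \eqref{eq:upper} and \eqref{eq:lower} hold.
By convexity, $F_0\le n(J_0^*+3\sqrt\epsilon)\le n/\rho$ on the segment from $(\bar p,w^\star)$ to $(\hat p,\hat w)$, so $\|w\|^2\le2n/\rho$ there.
Every point of the segment with $\|p-\bar p\|\le1$ therefore has $v_0(p)\le J_0^*+C\sqrt\epsilon$.
By Lemma~\ref{lem:stable}, it has $\|p-\bar p\|\le C\epsilon^{1/8}$.
For small $\epsilon$ the segment thus never reaches $\|p-\bar p\|=1$, and these bounds apply at $(\hat p,\hat w)$.
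Since $\epsilon$ is arbitrary, \eqref{eq:sandwich}, \eqref{eq:upper} and \eqref{eq:lower} give
\[
\|\hat p-\bar p\|=o_P(1),\qquad F_0(\hat p,\hat w)=nJ_0^*+o_P(n),\qquad\tfrac12\|\hat f\|_K^2=nJ_0^*+o_P(n).
\]
This proves item 1.

\paragraph{Conclusion.}
Fix $\epsilon$ again.
By \eqref{eq:l1}, $F_\epsilon(\bar p,\hat w)\le nJ_0^*+o_P(n)$, while $F_\epsilon(\bar p,w^\star)\ge n(J_0^*-C\epsilon)-o_P(n)$.
Strong convexity gives $\|\hat w-w^\star\|^2\le C\epsilon n+o_P(n)$.
Also $J_0(\bar p,w^\circ,s)\le J_0^*+C\epsilon+o(1)$, so $\|t^\circ-t\|\le C\sqrt\epsilon+o(1)$ by Lemma~\ref{lem:stable}.
Item 2 now follows from item 2 of Lemma~\ref{lem:smooth} as $\epsilon\to0$.

By \eqref{eq:alpha}, example $i$ is a support vector exactly when $\hat u_i+e_i<1$.
Lemma~\ref{lem:rad} gives $\sup_{\|v\|\le\sqrt n}\frac1n\sum_i|\ip v{z_i}|=O_P(1)$.
Hence
\[
\frac1n\sum_i|\hat u_i+e_i-u_i|\le\sqrt\epsilon\,O_P(1)+o_P(1),
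\]
where the $O_P(1)$ does not depend on $\epsilon$.
Finally, $t_i\le u_i\le t_i+(1-u_i)_+/\rho$.
So $u_i=t_i$ when $t_i\ge1$, and $1-u_i\ge\frac\rho{1+\rho}(1-t_i)$ when $t_i<1$.
Apart from a fraction $(\sqrt\epsilon\,O_P(1)+o_P(1))/\theta$ of the indices, those with $t_i\le1-\theta/2$ are therefore support vectors, and those with $t_i\ge1+\theta/2$ are not.
Item 3 follows from the empirical law of the $t_i$ in Lemma~\ref{lem:smooth} as $\epsilon\to0$. \qed

\subsection{Proof of Corollary~\ref{cor:svp}}

For $p\in\cP_{\ell-1}$, let $\Xi(p)=P_{<\ell}\,\E[y(1-yp(x))_+\mid x]$.
Under (A), the map $v\mapsto\E[y(1-yv)_+\mid x]$ has slope at most $-c$.
So $\|\Xi(p)-\Xi(p')\|\ge c\|p-p'\|$, and $\Xi(p^*)=0$.
If $\delta\to0$, then $\bar\sigma$ and $\|P_\ell\bar f\|$ tend to zero, and stationarity of $\bar p$ gives $\Xi(\bar p)\to0$.
Thus $\|\bar p-p^*\|\to0$.
Since $\|\hat w\|^2/N=O_P(\delta)$, item 1 follows.

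Suppose $\|p\|\le C$ and $\Pr(yp>1+\theta)\to0$ for every $\theta>0$.
Then $\|(yp-1)_+\|\to0$ by Lemma~\ref{lem:poly}, so $\Xi(p)=P_{<\ell}\eta-p+o(1)$.
For item 2, take $p=P_{<\ell}\eta$.
This gives $\|\bar p-P_{<\ell}\eta\|\to0$, and item 3 of Theorem~\ref{thm:main} applies.

For item 3, the theorem gives $\Pr(t>1+\theta)\to0$ for every $\theta>0$.
This is impossible along a subsequence with $\bar\sigma\ge c$, so $\delta\to0$.
Taking $p=\bar p$ gives $\|\bar p-P_{<\ell}\eta\|\to0$.
Finally, (A) gives $\Pr(|\bar p|>1+\theta)\le C\Pr(y\bar p>1+\theta)\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:half}}

Let $\ell=\lceil(2r+1)/3\rceil\ge2$, so that $d^{\ell-1+c}\le k\le d^{\ell+o(1)}$.
Put
\[
\sigma_-=\sqrt{d^{\ell-1}/k},\qquad\sigma_+=\sqrt{k/d^\ell},\qquad\sigma=\sigma_-+\sigma_+\ge d^{-1/4}.
\]
We have $k/n=\sqrt{d/k}$, and the terms $j=\ell-1,\ell$ dominate the maximum in the theorem.
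So the claim about the error is that $\err=d^{o_P(1)}\sigma k/n$.

Fix a small $\epsilon>0$.
We write $X\lessapprox Y$ if $X\le d^{C\epsilon}Y$ with probability tending to one, where $C$ is independent of $\epsilon$.
Other inequalities in this proof also hold with probability tending to one.

Write
\[
x=(u/\sqrt k,\ \nu\omega),\qquad\nu=\sqrt{1-u^2/k},\qquad\omega\in S^{d-2},\qquad b=|u|.
\]
The variables $y=\sign u$, $b$ and $\omega$ are independent.
The density of $b$ is at most $Ck/n$ everywhere, and it is $(1+o(1))\sqrt{2/\pi}\,k/n$ on $[0,d^\epsilon]$.
Let $I(\theta)=\{i:b_i\le\theta\}$.
Then $|I(\theta)|\sim\sqrt{2/\pi}\,\theta k$ for fixed $\theta$ and for $\theta=d^\epsilon$.
We condition on the $b_i$.

Let $f=\sum_{i\in I}\beta_iK(x_i,\cdot)$ be the SVM trained only on the layer $I:=I(d^\epsilon)$.
Step 3 will show that $f=\hat f$.
Until then, $\alpha$, $\beta$ and all Gram matrices refer to $I$, and $\psi_j,Q_j,N_j,\xi_j,\cP_j$ refer to $S^{d-2}$.
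Define
\[
\mu=\frac{h_1}k\sum_{i\in I}\alpha_ib_i,\qquad g_j=\xi_j\sum_{i\in I}\beta_iQ_j(\omega_i,\cdot),\qquad g=\sum_{j\le D}g_j,\qquad p=\sum_{j<\ell}g_j .
\]
Let $\vartheta=d^{-1/2}\log d$.
Outside an event of probability smaller than any power of $d$, all first coordinates and all inner products of distinct $\omega$'s are at most $\vartheta$ in absolute value.
This includes those of a test point.

\emph{Step 1: the norm and the slope.}
Let $\bh=(h(\ip{\omega_i}{\omega_j}))_{i,j\in I}$ and $\bK^\circ=\bh+(h_1u_iu_j/k)_{i,j\in I}$.
Since $h'(t)=h_1+O(|t|)$ near zero, the off-diagonal entries of $\bK-\bK^\circ$ are $O(\vartheta d^{2\epsilon}/k)$.
The diagonal entries are $O(d^{2\epsilon}/k)$.
Summing over rows gives
\begin{equation}\label{eq:flat}
\|\bK-\bK^\circ\|_\op\lessapprox d^{-1/2}.
\end{equation}
By Lemma~\ref{lem:gram}, the smallest eigenvalue of $\bh$ is at least $c$.
Hence
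\[
\sum_i\alpha_i=\|f\|_K^2=(1+o(1))\big(k\mu^2/h_1+\beta^\T\bh\beta\big)\ge c(k\mu^2+\|\alpha\|^2).
\]
For any fixed $\theta>0$, splitting the sum at $b_i=\theta$ gives
\begin{equation}\label{eq:split}
\sum_i\alpha_i\le\frac{k\mu}{h_1\theta}+\|\alpha\|\sqrt{|I(\theta)|}.
\end{equation}
With $\theta=1$ this reads $\|f\|_K^2\le C\sqrt k\|f\|_K$.
So $\sum_i\alpha_i$, $\|\alpha\|^2$ and $\beta^\T\bh\beta$ are at most $Ck$, and $\mu\le C$.

For a lower bound, let $v_i=y_i\mathbf 1\{b_i\le1\}$.
The constraints give $|I(1)|\le\|f\|_K(v^\T\bK v)^{1/2}$.
Averaging over the signs $y_i$ gives $\E\,v^\T\bK^\circ v\le Ck$.
So $k/\|f\|_K^2=O_P(1)$, and \eqref{eq:split} with small $\theta$ shows that $1/\mu=O_P(1)$.
Moreover, $f$ has at least $(\sum_i\alpha_i)^2/\|\alpha\|^2\ge c\|f\|_K^2$ support vectors.

\emph{Step 2: the value at a new point.}
We claim that
\begin{equation}\label{eq:new}
f(x)=\mu u+g(\omega)+O(\vartheta|u|+d^{-1/3}).
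\end{equation}
Let $t_i=\ip{\omega_i}\omega$, so that $f(x)=\sum_i\beta_ih(uu_i/k+\nu\nu_it_i)$.
We simplify the argument of $h$ in three stages.
\begin{itemize}
\item Since $\beta_iu_i\ge0$, removing the terms $uu_i/k$ changes the sum by $\mu u(1+O(\vartheta))$.
\item Replacing each $\nu_i$ by $1$ changes it by $O(\vartheta d^{2\epsilon})$.
\item Replacing $\nu$ by $1$ changes it by $\sum_{j\le D}(\nu^j-1)h_j\sum_i\beta_it_i^j+O(k\vartheta^D)$.
By Cauchy--Schwarz for the kernel $t^j$, we have $|\sum_i\beta_it_i^j|\le C(\beta^\T\bh\beta)^{1/2}\le C\sqrt k$.
So the first part is $O(u^2/\sqrt k)=O(\vartheta|u|)$.
\end{itemize}
What remains is $\sum_i\beta_ih(t_i)=g(\omega)+O(k\vartheta^D)$.
This proves \eqref{eq:new} for large $D$.

\emph{Step 3: only the layer matters.}
For $j\in\{\ell-1,\ell\}$, let $\bh_{>j}=\bh-\sum_{i\le j}\xi_i\bQ_i$.
Let $\rho_j$ be its common diagonal entry, so that $\rho_j\to\sum_{i>j}h_i$.
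Lemmas~\ref{lem:kkt} and~\ref{lem:gram} and \eqref{eq:flat} give
\begin{equation}\label{eq:kkt2}
\rho_j\alpha_i=\big(1-\mu b_i-y_ig_{\le j}(\omega_i)-e^{(j)}_i\big)_+,\qquad\|e^{(\ell-1)}\|\lessapprox\sigma_+\sqrt k,\qquad\|e^{(\ell)}\|\lessapprox\sqrt{k/d},
\end{equation}
where $g_{\le j}=g_0+\dots+g_j$.
Choose a constant $c_0$ with $\mu c_0\le1/2$.
Since $\dim\cP_{\ell-1}=o(k)$, Lemmas~\ref{lem:poly} and~\ref{lem:rad} show that
\begin{equation}\label{eq:curv}
\sum_{i\in I(c_0)}(y_iq(\omega_i))_-\ge ck\|q\|\quad\text{for all }q\in\cP_{\ell-1}.
\end{equation}
On $I(c_0)$, \eqref{eq:kkt2} gives $(y_ip(\omega_i))_-\le C\alpha_i+|e_i^{(\ell-1)}|$.
By Lemma~\ref{lem:gram}, $\|\bh_{>\ell-1}\|_\op\le d^{\epsilon+o(1)}$, and so
\[
\|e^{(\ell-1)}\|\le\big(\|\bh_{>\ell-1}\|_\op\,\beta^\T\bh\beta\big)^{1/2}+C\|\alpha\|\le d^{\epsilon/2+o(1)}\sqrt k .
\]
Thus $\|p\|\le d^{\epsilon/2+o(1)}$ by \eqref{eq:curv}.
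For the higher degrees,
\begin{equation}\label{eq:high}
\|g_j\|^2=\xi_j^2\,\beta^\T\bQ_j\beta/N_j\le Ck/d^j\le C\sigma_+^2\qquad(\ell\le j\le D).
\end{equation}
Hence $\|g\|\le d^{\epsilon/2+o(1)}$.

The $\omega_i$ with $i\notin I$ are independent of $g$.
By Lemma~\ref{lem:poly} with a high moment, all of them satisfy $|g(\omega_i)|\le d^{2\epsilon/3}$.
They also have $b_i>d^\epsilon$, so \eqref{eq:new} gives $y_if(x_i)>1$.
Therefore $f=\hat f$, and all support vectors lie in $I$.
With Step 1, and since $\epsilon$ is arbitrary, $\SV=d^{o_P(1)}k$.

\emph{Step 4: the size of $g$.}
Let $a_i=(1-\mu b_i)_+$ and $S_j(\mu)=\sum_{i\in I}a_iy_i\psi_j(\omega_i)$.
We first show that
\begin{equation}\label{eq:S}
\|S_j(\mu)\|\lessapprox\sqrt{kN_j}\quad(0\le j\le\ell),\qquad\|S_j(\mu)\|\ge c\sqrt{kN_j}\quad(1\le j\le\ell).
\end{equation}
Since $\mu$ is random, we prove this uniformly over $\mu\in[0,C]$.
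The derivative $-S_j'(\mu)$ is a partial sum of the vectors $b_iy_i\psi_j(\omega_i)$, taken in increasing order of $b_i$.
By Doob's inequality, $\|S_j(0)\|+\sup_\mu\|S_j'(\mu)\|\lessapprox\sqrt{kN_j}$, which gives the upper bound.
For fixed $\mu$, the variable $\|S_j(\mu)\|^2/N_j$ has mean $\sum_ia_i^2\ge ck$ and variance at most $2|I|^2/N_j$.
Chebyshev's inequality on a grid of $d^{C\epsilon}$ values of $\mu$ gives the lower bound.

Lemma~\ref{lem:gram} also shows that the matrix with rows $\psi_j(\omega_i)$, $i\in I$, has norm $\lessapprox\sqrt{k+N_j}$.
We use this repeatedly below.

For the upper bound on $g$, put $\zeta_i=y_ip(\omega_i)$.
Then $\sum_i\alpha_i\zeta_i=\sum_{j<\ell}\xi_j\beta^\T\bQ_j\beta\ge0$.
By monotonicity of the positive part,
\[
(1-\mu b_i-\zeta_i)_+\,\zeta_i\le a_i\zeta_i-\mathbf 1\{i\in I(c_0)\}(\zeta_i)_-^2 .
\]
Multiply \eqref{eq:kkt2} for $j=\ell-1$ by $\zeta_i$ and sum over $i$.
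With \eqref{eq:curv} and \eqref{eq:S}, this gives
\[
ck\|p\|^2\le\sum_{i\in I(c_0)}(\zeta_i)_-^2\le\sum_ia_i\zeta_i+\|e^{(\ell-1)}\|\,\|\zeta\|\lessapprox k(\sigma_-+\sigma_+)\|p\| .
\]
Together with \eqref{eq:high}, this shows that $\|g\|\lessapprox\sigma$.

For the lower bound, take $j\in\{\ell-1,\ell\}$ and write
\[
S_j(\mu)=\rho_j\sum_i\beta_i\psi_j(\omega_i)+\sum_i(a_i-\rho_j\alpha_i)y_i\psi_j(\omega_i).
\]
The first sum has norm $N_j\|g_j\|/\xi_j$.
By \eqref{eq:kkt2}, $\|a-\rho_j\alpha\|\lessapprox\sqrt{k+N_j}\,\|g\|+\|e^{(j)}\|$.
So \eqref{eq:S} gives
\[
\sqrt{kN_j}\lessapprox(k+N_j)\|g\|+\sqrt{k+N_j}\,\|e^{(j)}\| .
\]
For $j=\ell$ the last term is negligible, and we get $\sigma_+\lessapprox\|g\|$.
For $j=\ell-1$ we then get $\sigma_-\lessapprox\|g\|+\sigma_+\lessapprox\|g\|$.
Thus $\sigma\lessapprox\|g\|\lessapprox\sigma$.

\emph{Step 5: the error and the exact count.}
By \eqref{eq:new}, a mistake requires $\mu b/2\le|g(\omega)|+Cd^{-1/3}$.
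Since $\|g\|\gg d^{-1/3}$, a mistake does occur if $yg(\omega)\le-\|g\|/2$ and $b\le\|g\|/(8\mu)$.
The density bounds for $b$ and Lemma~\ref{lem:poly} therefore give $\err\asymp k\|g\|/(n\mu)$.
As $\epsilon$ is arbitrary, $\err=d^{o_P(1)}\sigma k/n$.

Suppose finally that $(2r+1)/3$ is not an integer, so that $\sigma\le d^{-c}$.
Let $\rho=\sum_{j\ge\ell}h_j$.
By \eqref{eq:kkt2}, $\rho_{\ell-1}\alpha_i=(1-\mu b_i-e_i')_+$ with $\|e'\|\lessapprox\sigma\sqrt k$.
The law of large numbers for the $b_i$ holds uniformly over $\mu$ in compact subsets of $(0,\infty)$.
Hence
\[
\mu=\frac{h_1}{\rho k}\sum_ib_i(1-\mu b_i)_++o_P(1)=\sqrt{\frac2\pi}\,\frac{h_1}{6\rho\mu^2}+o_P(1).
\]
For any fixed $\theta>0$, only $o_P(k)$ indices have $|e_i'|>\theta$.
So $\SV=(1+o_P(1))\sqrt{2/\pi}\,k/\mu$.
Solving for $\mu$ gives $\SV=(1+o_P(1))(12\rho/(\pi h_1))^{1/3}k$, as claimed. \qed

\appendix

\section{The random teacher: proof of Corollary~\ref{cor:dos}}\label{app:teacher}

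Let $\mathbf T=(T_1,\dotsc,T_m)$, and let $\gamma=(\gamma_1,\dotsc,\gamma_m)$ be standard Gaussian.
Put $Y(\gamma)=\sign\sum_j\sqrt{B_j}\gamma_j$, so that $y=Y(\mathbf T(x))$.
Give the Hermite product $\prod_j\mathrm{He}_{a_j}(\gamma_j)$ the \emph{weight} $\sum_jja_j$.
Let $\cW$ be the span of the products of weight at most $\ell$, which is the space of polynomials of weighted degree at most $\ell$.
Write $\phi_\ell$ for the weight-$\ell$ part of $\phi\in\cW$.

\paragraph{Weights are asymptotically degrees.}
Let $\phi$ be square integrable, with normalized Hermite coefficients $\hat\phi_a$ supported on weights above $i$.
Averaging over the teacher,
\begin{equation}\label{eq:weight}
\E\|P_i\phi(\mathbf T)\|^2=N_i\sum_a\hat\phi_a^2\,\E_{x,x'}\Big[Q_i\prod_jQ_j^{a_j}\Big]\le C\|\phi\|^2N_i^{1/2}d^{-(i+1)/2}\to0 .
\end{equation}
For the inequality, use $|Q_j|\le1$ to keep at most $i+1$ factors whose total weight exceeds $i$.
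Then apply H\"older's inequality with $\|Q_j\|_{L^q}\le C_qd^{-j/2}$.
The case $i=0$ shows that $\E_x\phi(\mathbf T(x))\to\E\phi(\gamma)$ in probability, for every square integrable $\phi$.
By passing to subsequences, we may fix a sequence of teachers along which the limits used below hold.

Let $\bar Y=\E[Y\mid\gamma_1,\dotsc,\gamma_\ell]$, which satisfies $|\bar Y|<1$ everywhere.
The function $Y-\bar Y$ has only weights above $\ell$.
So \eqref{eq:weight} and Lemma~\ref{lem:poly} give, uniformly over $p\in\cP_{\ell-1}$,
\[
2\,\E(yp)_-=\E|p|-\E yp\ge\E\big[(1-|\bar Y(\mathbf T)|)\,|p|\big]-o(1)\|p\|\ge c\|p\| .
\]
Thus (B) holds.

\paragraph{The limiting program.}
For $\phi\in\cW$, define $J_\infty(\phi,\sigma)$ by \eqref{eq:J}, with $yf(x)$ replaced by $Y\phi(\gamma)$ and $\|P_\ell f\|$ replaced by $\|\phi_\ell\|$.
As in Lemma~\ref{lem:stable}, it has a minimizer $(\phi,\sigma)$ with $\sigma>0$, at which it is stationary.
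Let $f=\phi(\mathbf T)\in\cP_\ell$ and $\chi=\E_G[Y(1-Y\phi-\sigma G)_+]$.

The gradient of $J$ in $f$ is a combination of $P_{\le\ell}\chi(\mathbf T)$ and $P_\ell f$.
Its coefficients converge to those of $\Pi\chi$ and $\phi_\ell$ in the gradient of $J_\infty$, where $\Pi$ is the projection onto $\cW$.
By \eqref{eq:weight},
\[
P_{\le\ell}\chi(\mathbf T)=(\Pi\chi)(\mathbf T)+o(1),\qquad P_\ell f=\phi_\ell(\mathbf T)+o(1).
\]
So this gradient tends to zero, as does the derivative in $\sigma$.
By convexity, $J(f,\sigma)\le\min J+o(1)$.
Lemma~\ref{lem:stable} and Theorem~\ref{thm:main} now give
\[
\err\to\mathcal E_\ell(\delta):=\Pr(Y\phi(\gamma)+\sigma G<0).
\]

As $\delta\to\infty$, $\rho J_\infty$ converges locally uniformly to $\E(1-Y\phi-\sigma G)_+^2$.
Since $|\bar Y|<1$, this limit is strictly convex and coercive, and its minimizer has the form $(\phi^*,0)$.
Also $\phi^*\ne0$, because $\E Y\gamma_1>0$.
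The minimizers of $J_\infty$ converge to $(\phi^*,0)$ by convexity.
Hence $\mathcal E_\ell(\infty)=\Pr(Y\phi^*<0)$.

\paragraph{The plateau.}
Let $B=B_1+\dots+B_\ell$ and $v=\sum_{j\le\ell}\sqrt{B_j/B}\,\gamma_j$.
Then $\bar Y=\zeta(v)$, where $\zeta$ is odd, increasing, and strictly concave on $(0,\infty)$.
The best classifier based on $\gamma_1,\dotsc,\gamma_\ell$ is $\sign v$, and its error is $\mathcal E_\ell^{\mathrm{rep}}$.
So $\mathcal E_\ell(\infty)\ge\mathcal E_\ell^{\mathrm{rep}}$, with equality exactly when $\sign\phi^*=\sign v$ almost everywhere.
In that case $\phi^*$ vanishes on $\{v=0\}$, so $v$ divides it.
Since $v$ has weighted degree $\ell$, $\phi^*$ is then a positive multiple of $v$.

Let $\lambda>0$ minimize $\E(1-\lambda Yv)_+^2$, and now put $\chi(v)=\E[Y(1-\lambda Yv)_+\mid v]$.
This function is odd, and $\E\chi(v)v=0$.
We have shown that equality holds exactly when $\phi^*=\lambda v$, that is, when $\chi(v)$ is orthogonal to $\cW$.

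If $\ell\le2$, then $\cW$ contains only polynomials of ordinary degree at most two.
The Hermite expansion of $\chi(v)$ starts at degree three, so it is orthogonal to them.

If $\ell\ge3$, then $\mathrm{He}_3(\gamma_1)\in\cW$.
For $v>0$, $\chi(v)$ has the sign of $\zeta(v)-\lambda v$.
By concavity and $\E\chi(v)v=0$, it changes sign exactly once on $(0,\infty)$, from positive to negative, at some $v_0$.
Therefore
\[
\E[\chi(v)\mathrm{He}_3(\gamma_1)]=(B_1/B)^{3/2}\,\E[\chi(v)\,v\,(v^2-v_0^2)]<0,
\]
and the inequality is strict. \qed

\section{Probabilistic inequalities}\label{app:prob}

\begin{lemma}\label{lem:poly}
For $f\in\cP_j$ and $q\ge2$, we have $\|f\|_{L^q}\le C_{j,q}\|f\|$.
Consequently $\Pr(|f|\ge\|f\|/2)\ge c_j$ and $\E|f|\ge c_j\|f\|$.
\end{lemma}
\begin{proof}
The first claim is hypercontractivity~\cite{bonami,beckner}.
The others follow from the Paley--Zygmund inequality.
\end{proof}

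\begin{lemma}\label{lem:quad}
Let $z=\psi_\ell(x)/\sqrt{N_\ell}$.
Then $\Var(z^\T Mz)\le C_\ell\|M\|_\op^2/d$ for every symmetric $M$.
\end{lemma}
\begin{proof}
On the sphere, the squared speed of $z$ along a unit-speed geodesic is $Q_\ell'(1)=\ell(\ell+d-2)/(d-1)$.
So $z^\T Mz$ is $C\|M\|_\op$-Lipschitz, and the Poincar\'e inequality with constant $1/(d-1)$ applies.

On the cube, flipping coordinate $i$ replaces $z$ by $z-2\Pi_iz$, where $\Pi_i$ keeps the parities that contain $i$.
We have $\|\Pi_iz\|^2=\ell/d$ and $\sum_i\Pi_i=\ell I$.
The quadratic form changes by $4\ip{\Pi_iz}{M\Pi_iz}-4\ip{\Pi_iz}{\Pi_iMz}$.
The squares of these changes sum to at most $64\ell^2\|M\|_\op^2/d$, and Efron--Stein applies.
\end{proof}

\begin{lemma}\label{lem:gram}
Take $n\le d^C$ iid inputs, a sufficiently large constant $D$, and $j\le D$.
\begin{enumerate}
\item $K=\sum_{j\le D}\xi_jQ_j+h_{>D}$ with $\xi_j\to h_j$.
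The integral operator of $h_{>D}$ has norm $O(d^{-D/2})$.
With probability tending to one, its Gram matrix is within $1/d$ of $h_{>D}(1)I$ in operator norm.
\item $(\E\|\bQ_j\|_\op^q)^{1/q}\le C_q(n/N_j+\log d)$ for every $q\ge1$.
\item If $n\le N_j$, then $\E\|\bQ_j-I\|_\op\le C_\epsilon d^\epsilon\sqrt{n/N_j}$ for every $\epsilon>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=\ip x{x'}$, which is sub-Gaussian with variance proxy $O(1/d)$.
Write $t^i=\sum_{j\le i}c_{ij}Q_j$, where $c_{ij}\ge0$ and $\sum_jc_{ij}=1$.
Then $c_{ij}=N_j\E[t^iQ_j]=O(d^{(j-i)/2})$, so $c_{ii}\to1$ and $\xi_j\to h_j$.
The rest of item 1 follows from $|h_{>D}(t)|\le h(1)|t|^{D+1}$.

The matrix $\bQ_j$ has the same norm as $\sum_i\psi_j(x_i)\psi_j(x_i)^\T/N_j$.
This is a sum of independent positive semi-definite matrices of norm one, with mean $(n/N_j)I$.
The matrix Chernoff bound~\cite{tropp} gives $\Pr(\|\bQ_j\|_\op\ge s)\le N_j(en/(sN_j))^s$ for $s\ge en/N_j$, which implies item 2.

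For item 3 we use~\cite[Theorem 5.62]{vershynin}.
It states that if $A$ has $n\le N$ independent isotropic columns $A_i\in\mathbb R^N$ of norm $\sqrt N$, then
\[
\E\|A^\T A/N-I\|_\op\le C\sqrt{\frac{M\log n}N},\qquad M=\frac1N\,\E\max_i\sum_{i'\ne i}\ip{A_i}{A_{i'}}^2 .
\]
For $A_i=\psi_j(x_i)$, Lemma~\ref{lem:poly} bounds the $L^q$ norm of each inner sum by $C_qnN_j$.
So $M\le C_qn^{1+1/q}$, and we take $q$ large.
\end{proof}

\begin{lemma}\label{lem:rad}
Let $\mathcal V$ be an $M$-dimensional subspace of $L^2$, and let $\varrho$ be $1$-Lipschitz with $\varrho(0)=0$.
For iid samples $Z_1,\dotsc,Z_n$,
\[
\E\sup_{q\in\mathcal V,\ \|q\|\le1}\Big|\frac1n\sum_i\varrho(q(Z_i))-\E\varrho(q(Z_1))\Big|\le4\sqrt{M/n}.
\]
\end{lemma}
\begin{proof}
Apply symmetrization and contraction~\cite[Lemma 6.3 and Theorem 4.12]{lt}, and then Cauchy--Schwarz in an orthonormal basis of $\mathcal V$.
\end{proof}

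\begin{lemma}\label{lem:clt}
Let $(X_{n,i})$ be an array of martingale differences with $\sum_i\E X_{n,i}^4\to0$.
Suppose $\sum_i\E[X_{n,i}^2\mid\cF_{n,i-1}]-v_n\to0$ in probability, for a bounded deterministic sequence $v_n\ge0$.
Then the bounded-Lipschitz distance between the law of $\sum_iX_{n,i}$ and $N(0,v_n)$ tends to zero.
\end{lemma}
\begin{proof}
Apply~\cite[Corollary 3.1]{hh} along subsequences on which $v_n$ converges.
\end{proof}

\end{document}
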